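\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*,itemsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\laurent}[1]{(\!(#1)\!)}

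\title{Elliptic threefolds and orbifold Mordell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05 (14D06, 14J27, 11G35)}
\keywords{Halphen surface, weakly special variety, Campana point, inf-multiplicity}

\begin{document}

\begin{abstract}
We show that every C-pair curve over a number field becomes, after a finite extension, the orbifold base of a smooth projective threefold which is fibred in simply connected elliptic surfaces and has no divisible fibres. Consequently, any one instance of Orbifold Mordell in genus at most one, with finite multiplicities, refutes the Weakly Special Conjecture already in dimension three. This is the least dimension of a weakly special nonspecial projective variety. More generally, such threefolds realize the local degree sets of every fibration over a curve.
\end{abstract}

\maketitle

\section{Introduction}

Javanpeykar \cite{Jav} proves that the Weakly Special Conjecture fails as soon as Orbifold Mordell holds for one C-pair of general type and genus at most one. His counterexample grows with the C-pair. If the largest multiplicity is $m$, it has dimension $pq-1$ for primes $q>p\geq m$; for the multiplicities $(7,7,7)$ this is at least $76$. Threefolds had been obtained earlier by Bartsch, Campana, Javanpeykar and Wittenberg \cite{BCJW}, but only when all multiplicities equal two. In this note we obtain threefolds for \emph{all} multiplicities, and we prescribe their orbifold base exactly.

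Recall that a smooth projective variety is \emph{weakly special} if, over an algebraic closure, none of its finite \'etale covers rationally dominates a variety of general type of positive dimension. The following conjecture appears in \cite[Conjecture~1.2]{HT}.

\begin{conjecture}[Weakly Special Conjecture]
Rational points are potentially dense on every smooth projective weakly special variety over a number field.
\end{conjecture}

In this note, a \emph{C-pair} $(C,\Delta)$ over a number field $K$ consists of a smooth projective curve $C$ and a divisor $\Delta=\sum_i(1-1/m_i)D_i$, with distinct closed points $D_i$ and integers $m_i\geq2$. It is of \emph{general type} if $K_C+\Delta$ has positive degree. Fix a model of $C$, a finite extension $L/K$, and a finite set $T$ of finite places of $L$ outside which the model is smooth. A point of $C(L)$ outside the support of $\Delta$ is a \emph{Campana $\OO_{L,T}$-point} if, at each finite place outside $T$, it meets the closure of each $D_i$ with multiplicity zero or at least $m_i$. Campana's conjecture \cite[Conjecture~4.5]{Ca05} reads as follows.

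\begin{conjecture}[Orbifold Mordell]
On a C-pair of general type, the set of Campana $\OO_{L,T}$-points is finite for all $L$ and $T$.
\end{conjecture}

For a given C-pair, this assertion does not depend on the model and is unaffected by a finite extension of $K$. It follows from Faltings's theorem if $g(C)\geq2$, and no case with $g(C)\leq1$ is known.

\begin{alphtheorem}\label{thm:A}
Assume Orbifold Mordell for one C-pair $(C,\Delta)$ of general type with $g(C)\leq1$. Then the Weakly Special Conjecture fails in dimension three, and in every higher dimension. If $g(C)=0$, the counterexamples can be taken simply connected.
\end{alphtheorem}

A weakly special projective surface is special \cite{Ca04}, so it has no fibration with orbifold base of general type. Dimension three is therefore optimal for counterexamples of this kind. By a theorem of van Schaick \cite{vS}, the hypothesis of Theorem~\ref{thm:A} holds, with $C=\PP^1$, if the $abc$ inequality holds over all number fields with some fixed exponent.

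We deduce Theorem~\ref{thm:A} from an unconditional construction. Let $f\colon X\to C$ be a fibration, and let $\sum_ja_jF_j$ be its fibre over $c$. The \emph{inf-multiplicity} of this fibre is $m_c=\min_ja_j$, and the fibre is \emph{divisible} if $\gcd_ja_j>1$. The \emph{orbifold base} of $f$ is $(C,\sum_c(1-1/m_c)c)$.

\begin{alphtheorem}\label{thm:B}
Let $(C,\Delta)$ be a C-pair over a number field $K$. After a finite extension of $K$, there are a smooth projective threefold $X$ and a fibration $f\colon X\to C$ such that
\begin{enumerate}
\item the smooth fibres of $f$ are simply connected surfaces of Kodaira dimension one;
\item the orbifold base of $f$ is $(C,\Delta)$, and no fibre is divisible;
\item $f$ induces an isomorphism of fundamental groups, and $X$ is weakly special if $g(C)\leq1$.
\end{enumerate}
If $(C,\Delta)$ is of general type, then Orbifold Mordell holds for $(C,\Delta)$ if and only if, for every finite extension $L/K$, only finitely many fibres over $C(L)$ are everywhere locally soluble.
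\end{alphtheorem}

The extension of $K$ cannot be dropped. Using Merel's theorem, we show that over a fixed number field, condition (i) bounds the inf-multiplicities at rational points (Proposition~\ref{prop:field}).

We do not disprove the Weakly Special Conjecture unconditionally. By the last assertion of Theorem~\ref{thm:B}, ruling out almost all fibres of these threefolds by local obstructions is the same problem as Orbifold Mordell.

In fact we control more than the multiplicities. For $c\in C(\overline K)$ with local parameter $t$, define the \emph{degree set}
\[
\Sigma_c(f)=\{e\geq1:\text{the generic fibre of $f$ has a point over }\overline K\laurent{t^{1/e}}\}.
\]
It determines $m_c$ and $\gcd_ja_j$, and it is always a finite union of subsemigroups of $\NN$ (Lemma~\ref{lem:degrees}). This is the only restriction, even for elliptic surfaces.

\begin{alphtheorem}\label{thm:C}
Let $C$ be a smooth projective curve over a number field $K$. Let $c_1,\dots,c_r\in C(K)$ be distinct, and let $\Sigma_1,\dots,\Sigma_r$ be nonempty finite unions of subsemigroups of $\NN$. After a finite extension of $K$, there are a smooth projective threefold $X$ and a fibration $f\colon X\to C$ such that
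\begin{enumerate}
\item the smooth fibres of $f$ are simply connected surfaces of Kodaira dimension one;
\item $\Sigma_{c_i}(f)=\Sigma_i$ for all $i$, and $\Sigma_c(f)=\NN$ at every other point.
\end{enumerate}
Moreover, there are a dense open $U\subset C\setminus\{c_1,\dots,c_r\}$ and a smooth projective model of $C$ over some $\OO_{K,T}$ with the following property.
\begin{enumerate}[start=3]
\item Let $M$ be a finite extension of $K_v$, where $v\notin T$ is a finite place. A point of $U(M)$ lifts to $X(M)$ if and only if, for each $i$, its intersection multiplicity with the closure of $c_i$ lies in $\Sigma_i\cup\{0\}$.
\end{enumerate}
\end{alphtheorem}

Thus every fibration over $C$, whatever its dimension, has the same degree sets as a threefold satisfying (i).

The families of \cite[Theorem~B]{Jav} are isotrivial, have Calabi--Yau fibres, and are defined over $K$. Isotriviality can be kept in dimension three. All three properties can be kept while lowering the dimension of the fibres from $pq-2$ to $p+q-3$.

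\begin{alphtheorem}\label{thm:D}
Let $(C,\Delta)$ be a C-pair over a number field $K$, with $\Delta\neq0$.
\begin{enumerate}
\item After a finite extension of $K$, there is an isotrivial fibration of a threefold over $C$ with properties \textup{(i)--(iii)} of Theorem~\ref{thm:B}.
\item For all primes $p<q$, there is an isotrivial fibration $X\to C$ over $K$ with orbifold base $(C,(1-1/p)\sum_iD_i)$ and no divisible fibres, whose generic fibre is a smooth simply connected Calabi--Yau hypersurface in $\PP^{p-1}\times\PP^{q-1}$. If $g(C)\leq1$, then $X$ is weakly special.
\end{enumerate}
\end{alphtheorem}

Here is the construction behind Theorem~\ref{thm:B} at a single point $t=0$ of multiplicity $m$. Take a Halphen surface $H\to\PP^1$ whose only multiple fibre has multiplicity $m$ and lies over $w=\infty$. Pull it back along
\[
w=t^{1-3m}\,(z^{m^2}-t)^{m-1}(z^{m^2}-t^{m+1}).
\]
The degree in $z$ is divisible by $m$, so the multiple fibre disappears and we get a simply connected elliptic surface. The multiple fibre still restricts local points, since a pole of $w$ must have order divisible by $m$. A valuation computation shows that the surface has a $\CC\laurent{t^{1/e}}$-point exactly when $e\geq m$.

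The idea of pulling back an elliptic surface with a multiple fibre is due to Bogomolov and Tschinkel \cite{BT}, whose threefolds have a two-dimensional orbifold base of general type. Our valuation arguments are modelled on those of \cite{Lang52}, \cite[Proposition~4.4]{ELW} and \cite{Jav}, and Theorem~\ref{thm:D} adapts the use of two coprime multiplicities in \cite{Jav}. Degree sets are studied in \cite{KN,CV}. Bartsch and Javanpeykar \cite{BJ} represent the Campana condition exactly by an \emph{affine} fibration with tori as general fibres, to which even global points lift. They leave open the existence of a projective fibration over $\Aff^1$ with orbifold divisor $(1-1/m)[0]$ and no divisible fibres. The construction of \cite{Jav} gives one for prime $m$, and Theorem~\ref{thm:B} gives one for every $m$.

\begin{con}
We write $\NN=\{1,2,\dots\}$. Varieties are geometrically integral. A \emph{fibration} is a surjective morphism of smooth projective varieties with geometrically connected fibres. Fundamental groups are those of the complex points, for any embedding of the ground field into $\CC$. Discrete valuations $\ord$ have value group $\ZZ$.
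\end{con}

\section{Families of elliptic surfaces}

We use two known results. The first is contained in \cite[Proposition~2.5]{KN} and \cite[Lemma~3.1]{BCJW}; see also \cite[Lemma~2.1]{Jav}.

\begin{lemma}\label{lem:degrees}
Let $f\colon X\to C$ be a fibration over a curve in characteristic zero, with geometric fibre $\sum_ja_jF_j$ over $c$. Then $\Sigma_c(f)$ is a finite union of subsemigroups of $\NN$. It contains every $a_j$ and lies in the semigroup generated by the $a_j$. In particular,
\[
\min\Sigma_c(f)=\min_ja_j\qquad\text{and}\qquad\gcd\Sigma_c(f)=\gcd_ja_j.
\]
\end{lemma}

By the Lang--Nishimura lemma, $\Sigma_c(f)$ depends only on the birational class of the generic fibre. The second result is \cite[Theorem~2.3]{BCJW}.

\begin{lemma}\label{lem:ws}
Let $X\to Y$ be a fibration over an algebraically closed field of characteristic zero, with no divisible fibres in codimension one. If $Y$ and all smooth fibres are weakly special, then so is $X$.
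\end{lemma}

\subsection{Halphen and Dolgachev surfaces}

Fix a rational elliptic surface $J\to\PP^1$ over $\overline\QQ$ with a section and twelve fibres of type $I_1$, none of them over $0$ or $\infty$. By Ogg--Shafarevich theory, every finitely supported collection of local invariants comes from a torsor under the generic fibre of $J$. The group of local invariants at a smooth fibre is isomorphic to $(\QQ/\ZZ)^2$. On the relatively minimal model of the torsor, each fibre has the type of the corresponding fibre of $J$, multiplied by the order of the local invariant. See \cite[Chapter~V, \S\S3--4]{CD} for these facts.

Hence, for all $a,b\geq1$, there is a genus one fibration
\[
\pi\colon H=H_{a,b}\longrightarrow\PP^1,\qquad \pi^*(\infty)=aF_\infty,\qquad\pi^*(0)=bF_0,
\]
with Jacobian $J$, where $F_0$ and $F_\infty$ are smooth of genus one and all other fibres are integral of arithmetic genus one. For $b=1$ this is a Halphen surface, and for coprime $a,b\geq2$ it is a Dolgachev surface.

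Let $K$ be a number field over which $\pi$ is defined. Choose a finite set $T$ of finite places, containing those dividing $ab$, such that $\pi$ extends to a flat morphism $\mathcal H\to\PP^1_{\OO_{K,T}}$ with $\mathcal H$ smooth and projective over $\OO_{K,T}$. After enlarging $T$, we have $\pi^*(\infty)=a\mathcal F_\infty$ and $\pi^*(0)=b\mathcal F_0$ for smooth relative curves $\mathcal F_\infty,\mathcal F_0$ of genus one, and all other geometric fibres are integral of arithmetic genus one.

A \emph{$T$-field} is a complete discretely valued field $M\supset K$ whose valuation ring contains $\OO_{K,T}$ and whose residue field is finite or algebraically closed. Examples are $\overline K\laurent{t^{1/e}}$ and the finite extensions of $K_v$ for finite $v\notin T$. We call $w\in M^\times$ \emph{admissible} if $\ord w$ is zero, a negative multiple of $a$, or a positive multiple of $b$.

\begin{lemma}\label{lem:halphen}
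Let $M$ be a $T$-field and $w\in M^\times$. The fibre $H_w$ has an $M$-point if and only if $w$ is admissible.
\end{lemma}

\begin{proof}
Let $R$ be the valuation ring of $M$. If $\ord w=0$, the special fibre of the flat $R$-curve $\mathcal H_w$ is geometrically integral of arithmetic genus one. Such a curve has a smooth rational point. Over a finite field this follows from the Hasse--Weil bound if the curve is smooth. Otherwise its normalization is $\PP^1$, with at most two points above the singular point. Hensel's lemma now gives an $M$-point.

By symmetry we may assume that $\ord w<0$. An $M$-point of $H_w$ extends to an $R$-point of $\mathcal H$, and $-\ord w$ is $a$ times its intersection multiplicity with $\mathcal F_\infty$. So admissibility is necessary.

Conversely, write $1/w=\lambda s_0^a$ with $\lambda\in R^\times$ and $\ord s_0>0$. On $\mathcal H^\circ=\mathcal H_R\setminus\mathcal F_0$, the function $y=1/\pi$ has divisor $a\mathcal F_\infty$. Locally $y=\varepsilon\xi^a$, where $\varepsilon$ is a unit and $\xi$ is an equation for $\mathcal F_\infty$. The covers $\tau^a=\varepsilon/\lambda$ glue to a finite \'etale cover $\mathcal H'\to\mathcal H^\circ$, on which the functions $\tau\xi$ glue to a proper morphism
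\[
s\colon\mathcal H'\longrightarrow\Aff^1_R,\qquad\lambda s^a=y.
\]
Over $s\neq0$ this is a base change of $\pi$. The locus $s=0$ is the preimage of $\mathcal F_\infty$. It is a divisor which is smooth over $R$, so $s$ is smooth along it. By Zariski's connectedness theorem, the fibres of $s$ are geometrically connected.

The fibre of $s$ over the origin of the special fibre of $\Aff^1_R$ is therefore a geometrically connected \'etale cover of a smooth genus one curve. It has genus one, and hence has a rational point. By Hensel's lemma this point lifts to an $R$-point of $\mathcal H'$ with $s=s_0$, which gives an $M$-point of $H_w$.
\end{proof}

Now let $C$ be a smooth projective curve over $K$, and let $w\in K(C)[z]$ be a nonconstant polynomial. The pullback of $H_{K(C)}$ along $w\colon\PP^1\to\PP^1$ is geometrically integral, since it is flat over the $z$-line with geometrically integral generic fibre. Let $f\colon X\to C$ be a fibration whose generic fibre is birational to this pullback. We say that the threefold $X$ is \emph{associated with $w$}. We write $w_x$ for the specialization of $w$ at a point $x$ of $C$.

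\begin{proposition}\label{prop:pullback}
Suppose that $\deg w\geq3$, that $a$ divides $\deg w$, and that $b$ divides the multiplicity of every root of $w$.
\begin{enumerate}
\item The smooth fibres of $f$ are simply connected surfaces of Kodaira dimension one.
\item There is a dense open $U\subset C$ such that, for every $T$-field $M$, a point $x\in U(M)$ lifts to $X(M)$ if and only if $w_x$ takes an admissible value on $M$.
\item Suppose that $f$ has no divisible fibres. Then $f$ induces an isomorphism of fundamental groups, and $X$ is weakly special if $g(C)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K(C)$, and let $Y\to\PP^1_\Omega$ be the relatively minimal model of the pullback. By hypothesis, $w$ is admissible in the completion of $\Omega(z)$ at each point of $\PP^1_\Omega$. By Lemma~\ref{lem:halphen}, $Y$ has a formal section at each point, so it has no multiple fibres. Its Jacobian is the pullback of $J$, which has only multiplicative singular fibres. Thus $Y$ has Euler number $12\deg w$, and $\omega_Y$ is the pullback of $\OO(\deg w-2)$. Hence $Y$ has Kodaira dimension one. A relatively minimal elliptic surface over $\PP^1$ with positive Euler number and no multiple fibres is simply connected \cite[Chapter~II, \S2]{FM}. Both properties are invariant in smooth projective families of surfaces, and (i) follows.

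For (ii), choose $U$ such that $f$ is smooth over $U$, the coefficients of $w$ are regular on $U$, and the leading coefficient is invertible on $U$. After shrinking $U$, each fibre $X_x$ is birational to the pullback $Z_x$ of $H$ along $w_x$. If $X_x(M)$ is nonempty, it is Zariski dense by the implicit function theorem. Then $Z_x$ has an $M$-point above some $z\in M$ with $w_x(z)\neq0$, and $w_x(z)$ is admissible by Lemma~\ref{lem:halphen}.

Conversely, suppose that $w_x(z)$ is admissible. A small perturbation of $z$ does not change $\ord w_x(z)$, so we may assume that $H_{w_x(z)}$ is smooth. Lemma~\ref{lem:halphen} then gives a smooth $M$-point of $Z_x$, and the Lang--Nishimura lemma gives an $M$-point of $X_x$.

For (iii), note that $\pi_1(f^{-1}U)\cong\pi_1(U)$ by (i), and that this group surjects onto $\pi_1(X)$. Let $\gamma$ be a small loop around a point $c\notin U$ with fibre $\sum_ja_jF_j$. Each $\gamma^{a_j}$ is conjugate to a small loop around $F_j$, so it is trivial in $\pi_1(X)$. As $\gcd_ja_j=1$, so is $\gamma$. We obtain a surjection $\pi_1(C)\to\pi_1(X)$ whose composite with $f_*$ is the identity. Hence $f_*$ is an isomorphism.

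Finally, a simply connected surface of Kodaira dimension one dominates neither a curve of positive genus nor a surface of general type. It is therefore weakly special, and Lemma~\ref{lem:ws} applies when $g(C)\leq1$.
\end{proof}

\subsection{Prescribing the degree sets}

In this subsection $b=1$. Thus a nonzero element is admissible when its order is nonnegative or divisible by $a$. Put
\[
\Sigma(d,n)=\{e\in\NN: d\mid e\text{ and }e\geq n\}.
\]
A subsemigroup of $\NN$ with greatest common divisor $d$ contains $\Sigma(d,n)$ for some $n$. It has only finitely many other elements $e$, and it contains $\Sigma(e,e)$ for each of them. Every finite union of subsemigroups is therefore a finite union of sets $\Sigma(d,n)$. If the union is not $\NN$, it does not contain $1$, and we may take each $n\geq2$.

\begin{proposition}\label{prop:valuation}
Let $\Sigma=\bigcup_{k=1}^s\Sigma(d_k,n_k)$ with $s\geq1$ and all $n_k\geq2$. Let $a$ be a common multiple of the $d_k$ and the $n_k$. There are integers $\beta_0,\beta_1,\dots,\beta_{sa}$ with the following property. Let $M$ be a discretely valued field, let $e\geq1$, and let $g_0,\dots,g_{sa}\in M$ satisfy $\ord g_l=e\beta_l$. Then
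\begin{equation}\label{eq:w}
w(z)=g_0\prod_{l=1}^{sa}\bigl(z^{a^2}-g_l\bigr)
\end{equation}
takes an admissible value on $M$ if and only if $e\in\Sigma$.
\end{proposition}

\begin{proof}
For $1\leq k\leq s$, put
\[
\lambda_k=(k-1)a^2+1,\qquad \mu_k=\lambda_k+a^2/n_k.
\]
These integers are congruent to $1$ modulo $a$, and $\lambda_1<\mu_1<\lambda_2<\dots<\mu_s$. Let $\beta_1,\dots,\beta_{sa}$ be the list in which $\lambda_k$ occurs $a/d_k-1$ times and $\mu_k$ occurs $a+1-a/d_k$ times. Each $k$ thus contributes exactly $a$ entries. Choose $\beta_0\equiv1\pmod a$ with $\beta_0+\beta_1+\dots+\beta_{sa}<0$.

Suppose first that $a\mid e$. Then $e\in\Sigma$. If $\ord z$ is sufficiently negative, then $\ord w(z)=e\beta_0+sa^3\ord z$ is divisible by $a$, as required.

Now suppose that $a\nmid e$. Let $z\in M$ and $\rho=\ord z\in\ZZ\cup\{\infty\}$. We have $a^2\rho\neq e\beta_l$ for all $l$, because $e\beta_l\equiv e\pmod a$. Hence
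\[
\ord w(z)=e\beta_0+\sum_{l=1}^{sa}\min(a^2\rho,e\beta_l)<0.
\]
So $w(z)$ is admissible exactly when its order is divisible by $a$. Reducing modulo $a$ gives
\[
\ord w(z)\equiv e(1+N)\pmod a,\qquad N=\#\{l\geq1:\beta_l<a^2\rho/e\}.
\]
If $a^2\rho/e$ lies in none of the intervals $(\lambda_k,\mu_k)$, then $a\mid N$, and $w(z)$ is not admissible. If it lies in $(\lambda_k,\mu_k)$, then $1+N\equiv a/d_k\pmod a$, and $w(z)$ is admissible if and only if $d_k\mid e$.

It remains to show that $a^2\rho/e\in(\lambda_k,\mu_k)$ for some $\rho\in\ZZ$ if and only if $e\geq n_k$. In terms of $\sigma=\rho-(k-1)e$, the condition is
\begin{equation}\label{eq:interval}
\frac e{a^2}<\sigma<\frac e{a^2}+\frac e{n_k}.
\end{equation}
If $e\geq n_k$, then $\sigma=\lceil e/a^2\rceil$ is a solution, since $e/a^2$ is not an integer. Conversely, a solution of \eqref{eq:interval} satisfies $\sigma\geq1$. As $a\geq n_k$, this gives
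\[
\frac1e<\frac1{a^2}+\frac1{n_k}\leq\frac1{n_k^2}+\frac1{n_k}<\frac1{n_k-1},
\]
and so $e\geq n_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Points $c_i$ with $\Sigma_i=\NN$ impose no condition, so we discard them and remove them from $U$ at the end. Repeating terms if necessary, write
\[
\Sigma_i=\bigcup_{k=1}^s\Sigma(d_{ik},n_{ik}),\qquad n_{ik}\geq2,
\]
with the same $s\geq1$ for all $i$. Let $a\geq2$ be a common multiple of all the $d_{ik}$ and $n_{ik}$, and extend $K$ so that $H_{a,1}$ is defined over it. Let $\beta_{i,0},\dots,\beta_{i,sa}$ be the integers that Proposition~\ref{prop:valuation} attaches to $\Sigma_i$.

By weak approximation, choose $g_0\in K(C)^\times$ with $\ord_{c_i}g_0=\beta_{i,0}$ for all $i$. Let $Q$ be the finite set of its other zeros and poles. By weak approximation again, choose $g_1,\dots,g_{sa}\in K(C)^\times$ with $\ord_{c_i}g_l=\beta_{i,l}$, and such that $g_0g_1\cdots g_{sa}$ is regular along $Q$. Define $w$ by \eqref{eq:w}, and let $f\colon X\to C$ be associated with $w$. Since $\deg w=sa^3$, Proposition~\ref{prop:pullback} applies and gives (i).

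Let $B\subset C$ consist of the $c_i$ and the zeros and poles of all the $g_l$. Shrink the open set $U$ of Proposition~\ref{prop:pullback} so that it avoids $B$. Enlarge $T$ so that $C$ has a smooth projective model $\mathcal C$ over $\OO_{K,T}$, on which the points of $B$ have disjoint closures and the divisors of the $g_l$ have no vertical components.

Let $M$ be a $T$-field and $x\in U(M)$. We decide whether $x$ lifts by Proposition~\ref{prop:pullback}(ii), according to the reduction of $x$ on $\mathcal C$.
\begin{itemize}
\item Suppose that $x$ meets the closure of $c_i$ with multiplicity $e\geq1$. Then $\ord g_l(x)=e\beta_{i,l}$ for all $l$. By Proposition~\ref{prop:valuation}, $x$ lifts if and only if $e\in\Sigma_i$.
\item Suppose that $x$ meets the closure of $Q$. Then $w_x(0)=\pm(g_0\cdots g_{sa})(x)$ is nonzero and has nonnegative order, so $x$ lifts.
\item Otherwise $g_0(x)$ is a unit. For $\ord z$ sufficiently negative we have $\ord w_x(z)=sa^3\ord z$, so $x$ lifts.
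\end{itemize}
Taking for $M$ a finite extension of $K_v$ proves (iii). For (ii), take $M=\overline K\laurent{t^{1/e}}$, where $t$ is a local parameter at $c\in C(\overline K)$, and let $x$ be given by the inclusion $K(C)\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Extend $K$ so that all points of the support of $\Delta$ are rational, and apply Theorem~\ref{thm:C} with $\Sigma_i=\{e\in\NN:e\geq m_i\}$. This gives (i). The set $\Sigma_i$ has minimum $m_i$ and greatest common divisor one, so (ii) follows from Lemma~\ref{lem:degrees}. Proposition~\ref{prop:pullback}(iii) then gives (iii).

Let $L/K$ be finite. By Theorem~\ref{thm:C}(iii), a point of $U(L)$ whose fibre is everywhere locally soluble is a Campana point with respect to the places above $T$. As $C\setminus U$ is finite, Orbifold Mordell implies that there are only finitely many such fibres.

Conversely, suppose that there are infinitely many Campana $\OO_{L,T'}$-points for some $L$ and $T'$. We may assume that $T'$ contains the places above $T$. Let $x$ be such a point lying in $U$. By Theorem~\ref{thm:C}(iii), we have $X_x(L_v)\neq\emptyset$ for every finite $v\notin T'$.

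To treat the remaining places, fix a projective embedding of $X$. All fibres have the same degree $\delta$, so $X_x$ has a point over an extension of $L_v$ of degree at most $\delta$. The compositum $M_v$ of all such extensions is finite over $L_v$. By Krasner's lemma, there is a totally imaginary finite Galois extension $L'/L$ whose completions above each $v\in T'$ contain $M_v$. This field does not depend on $x$, and $X_x$ is everywhere locally soluble over it. Thus infinitely many fibres over $C(L')$ are everywhere locally soluble.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $f\colon X\to C$ be given by Theorem~\ref{thm:B}. The threefold $X$ is weakly special, and it is simply connected if $g(C)=0$. A fibre with an $L$-point is everywhere locally soluble over $L$. Hence, for every $L$, finitely many fibres contain all of $X(L)$, and rational points on $X$ are not potentially dense. The same holds for $X\times\PP^n$, which is weakly special by Lemma~\ref{lem:ws} and has the same fundamental group as $X$.
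\end{proof}

\section{Isotrivial families and fields of definition}

\subsection{Isotrivial families}

Both parts of Theorem~\ref{thm:D} twist a constant variety by a function of the following kind.

\begin{lemma}\label{lem:function}
Let $a,b$ be coprime positive integers, and let $\nu_i$ be integers. There is $h\in K(C)^\times$ which has order $\nu_i$ at each $D_i$, and whose order at every other closed point is divisible by $a$ or by $b$.
\end{lemma}

\begin{proof}
Choose $h_0$ with order $\nu_i$ at each $D_i$, and let $Q$ be the set of its other zeros and poles. By weak approximation, there is $g\in K(C)^\times$ which is a unit at each $D_i$ and satisfies $a\ord_cg\equiv-\ord_ch_0\pmod b$ for $c\in Q$. Take $h=h_0g^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For (i), let $a$ be the least common multiple of the $m_i$, and let $b>a$ be prime. Extend $K$ so that $H_{a,b}$ is defined over it. Choose $h$ as in Lemma~\ref{lem:function} with $\nu_i=a/m_i$, and let $f\colon X\to C$ be associated with
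\[
w=hz^{ab}.
\]
Proposition~\ref{prop:pullback} applies, and we may take the generic fibre to be the unique minimal model in its birational class. Over $K(C)(h^{1/ab})$, rescaling $z$ turns $w$ into $z^{ab}$. Hence $f$ is isotrivial.

Let $c\in C(\overline K)$ and $\nu=\ord_ch$. The orders of the nonzero values of $w$ on $\overline K\laurent{t^{1/e}}$ form the coset $e\nu+ab\ZZ$. By Proposition~\ref{prop:pullback}(ii), we have $e\in\Sigma_c(f)$ if and only if $a\mid e\nu$ or $b\mid e\nu$. Thus the degree set is $m_i\NN\cup b\NN$ above $D_i$, and $\NN$ elsewhere. Lemma~\ref{lem:degrees} and Proposition~\ref{prop:pullback} now give (i).

For (ii), apply Lemma~\ref{lem:function} with $(a,b)=(p,q)$ and all $\nu_i=1$. Let $V\subset\PP^{p-1}\times\PP^{q-1}$ be the hypersurface over $K(C)$ given by
\begin{equation}\label{eq:CY}
\sum_{i=0}^{p-1}\sum_{j=0}^{q-1}\frac{(h^ix_i^p)(h^jy_j^q)}{i+j+1}=0.
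\end{equation}
After adjoining $h^{1/pq}$ and rescaling the coordinates, this becomes the same equation with $h=1$.

Suppose that the latter has a singular point, and let $I$ and $I'$ be the sets of indices of its nonzero coordinates $x_i$ and $y_j$. The partial derivatives show that the matrix $(1/(i+j+1))_{i\in I,\,j\in I'}$ has nonzero left and right kernels. This is impossible, as all minors of a Cauchy matrix are nonzero. So $V$ is a smooth anticanonical divisor of dimension $p+q-3\geq2$. By adjunction and the Lefschetz theorems, it is a simply connected Calabi--Yau variety. Let $f\colon X\to C$ be a fibration with generic fibre $V$.

Let $\nu=\ord_ch$ and $M=\overline K\laurent{t^{1/e}}$. Suppose that $e\nu$ is prime to $pq$. At any $M$-point of $\PP^{p-1}\times\PP^{q-1}$, the nonzero $h^ix_i^p$ have distinct orders modulo $p$, and the nonzero $h^jy_j^q$ have distinct orders modulo $q$. Exactly one term of \eqref{eq:CY} then has least order, so $V(M)=\emptyset$. If $p\mid e\nu$, then $h$ is a $p$-th power in $M$, and we get a point by taking $y=(1:0:\dots:0)$ and solving $x_0^p+hx_1^p/2=0$. The case $q\mid e\nu$ is symmetric.

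The degree set is therefore $p\NN\cup q\NN$ above each $D_i$, and $\NN$ elsewhere. Lemma~\ref{lem:degrees} gives the orbifold base and the absence of divisible fibres. The smooth fibres have Kodaira dimension zero, so they are special \cite[Theorem~5.1]{Ca04} and hence weakly special. Lemma~\ref{lem:ws} gives the last assertion.
\end{proof}

\subsection{The field of definition}

We end by showing that the field extension in Theorem~\ref{thm:B} is necessary in general. For a multiplicity $m$ at a rational point, its degree must tend to infinity with $m$.

\begin{proposition}\label{prop:field}
For every $d\geq1$ there is a constant $N(d)$ with the following property. Let $f\colon X\to C$ be a fibration of a threefold over a curve over a number field $K$, whose smooth fibres are simply connected and not of general type. Then $m_c\leq N(d)$ for every closed point $c$ with $[K(c):\QQ]\leq d$.
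\end{proposition}

\begin{proof}
By the classification of surfaces, the geometric generic fibre is rational, birational to a K3 surface, or of Kodaira dimension one. In the rational case, $f$ has a section over $\overline K$ \cite{GHS}, so $m_c=1$. In the other cases, Lemma~\ref{lem:degrees} allows us to assume that the generic fibre is minimal.

In the K3 case, choose a complex model whose fibre $\sum_ja_jF_j$ over $c$ has strict normal crossings support. Let $\theta$ be the local monodromy on the total cohomology of a smooth fibre, which has rank $24$ and lies in even degrees. A'Campo's formula \cite{AC} states that $\operatorname{tr}\theta^e=\sum_{a_j\mid e}a_j\chi(F_j^\circ)$, where $F_j^\circ$ is the complement in $F_j$ of the other components. If $m_c>24$, these traces vanish for $1\leq e\leq24$. Then $\theta$ is nilpotent by Newton's identities, which is absurd.

Now suppose that the Kodaira dimension is one. Put $k=K(c)$ and $F=k\laurent t$. The Iitaka fibration of $X_F$ is defined over $F$, and its base has genus zero because the fibre of $f$ is simply connected. Over an extension of degree at most two, this base is $\PP^1$, and we choose a smooth fibre $\Gamma$ over a rational point. Let $E$ be the Jacobian of $\Gamma$. Adjoining $E[3]$ and making at most one more quadratic extension, we obtain $F'/F$ of degree at most $192$ over which $E$ has good or split multiplicative reduction.

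Let $k'$ be the residue field of $F'$, and let $I\cong\widehat\ZZ(1)$ be its inertia group. The class $\gamma\in H^1(I,E)$ of $\Gamma$ is invariant under $\Gal(\overline k/k')$. Let $n$ be its order.

If $E$ has good reduction $E_0$, its group of points over the maximal unramified extension of $F'$ is divisible. The Kummer sequence then gives an equivariant isomorphism
\[
H^1(I,E)[n]\cong\Hom(I,E_0[n]).
\]
So $\gamma$ defines an embedding $\mu_n\subset E_0$ over $k'$. By the Weil pairing, $E_0[n]/\mu_n\cong\ZZ/n\ZZ$, and thus $E_0/\mu_n$ has a $k'$-point of order $n$. Merel's theorem \cite{Merel} bounds the order of such a point in terms of $[k':\QQ]\leq192d$.

If $E$ has split multiplicative reduction, Tate's uniformization and Hilbert's Theorem~90 give an equivariant injection
\[
H^1(I,E)\hookrightarrow H^2(I,\ZZ)=\Hom(I,\QQ/\ZZ).
\]
The invariance of $\gamma$ then forces $k'$ to contain the $n$-th roots of unity. Again $n$ is bounded in terms of $d$.

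Both descriptions are compatible with restriction to open subgroups of $I$, so $\gamma$ vanishes on the subgroup of index $n$. Hence $\Gamma$, and with it $X_F$, has a point over $\overline k\laurent{t^{1/e}}$ for some $e\leq192n$. Lemma~\ref{lem:degrees} gives $m_c\leq192n$.
\end{proof}

\begin{thebibliography}{BCJW}

\bibitem[AC]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[BCJW]{BCJW} F.~Bartsch, F.~Campana, A.~Javanpeykar and O.~Wittenberg, \emph{The Weakly Special Conjecture contradicts orbifold Mordell, and hence the abc conjecture}, J. Eur. Math. Soc. (2026); arXiv:2410.06643.

\bibitem[BJ]{BJ} F.~Bartsch and A.~Javanpeykar, \emph{Weakly special varieties, Campana stacks, and remarks on Orbifold Mordell}, arXiv:2603.28745.

\bibitem[BT]{BT} F.~Bogomolov and Y.~Tschinkel, \emph{Special elliptic fibrations}, The Fano Conference, Univ. Torino, 2004, 223--234.

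\bibitem[Ca04]{Ca04} F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[Ca05]{Ca05} F.~Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005), 429--461.

\bibitem[CD]{CD} F.~Cossec and I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem[CV]{CV} B.~Creutz and B.~Viray, \emph{Degrees of points on varieties over Henselian fields}, Trans. Amer. Math. Soc. \textbf{378} (2025), 259--278.

\bibitem[ELW]{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem[FM]{FM} R.~Friedman and J.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

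\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HT]{HT} J.~Harris and Y.~Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem[Jav]{Jav} A.~Javanpeykar, \emph{Calabi--Yau fibrations and orbifold Mordell}, arXiv:2611.27727.

\bibitem[KN]{KN} L.~Kesteloot and J.~Nicaise, \emph{The specialization index of a variety over a discretely valued field}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1505.08018.

\bibitem[La]{Lang52} S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. \textbf{55} (1952), 373--390.

\bibitem[Me]{Merel} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. \textbf{124} (1996), 437--449.

\bibitem[vS]{vS} S.~van Schaick, \emph{From polynomial abc to Campana's Orbifold Mordell Conjecture}, arXiv:2612.18281.

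\end{thebibliography}

\end{document}
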